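# A Short Proof of the Derived Pure Spinor Equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Elliott, Hahner and Saberi identifies supermultiplets with equivariant modules over the Chevalley–Eilenberg algebra of supertranslations. We give a proof that uses no homotopy transfer. The two comparison maps are strict and have closed formulas. The Poincaré lemma shows that they are quasi-isomorphisms and, together with scale invariance, identifies the complexes of morphisms. We also spell out the conventions under which the equivalence holds, and show by example that it fails without them.

*Key words:* pure spinor superfields; supermultiplets; Koszul duality; dg-categories

*2020 Mathematics Subject Classification:* 81R25; 17B55; 17B81

## 1 Introduction

Supersymmetry is easiest to use when it acts geometrically on superspace, but multiplets are usually found in terms of component fields. The pure spinor superfield formalism relates the two descriptions; see [3] for its history in physics. In the form given in [8], it builds a multiplet from a module over the ring of functions on the variety of square-zero supercharges.

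Not every multiplet arises in this way. Elliott, Hahner and Saberi [10] therefore replaced this ring by the Chevalley–Eilenberg algebra $C^\bullet(\mathfrak n)$ of the supertranslation algebra $\mathfrak n$. Their main result [10, Theorem 4.3] is that the resulting functor $A^\bullet$ is an equivalence of dg-categories, with inverse $C^\bullet(\mathfrak n,-)$. It has since been applied in [4, 9, 11], among other places.

The original proof computes both composite functors by contracting one term of the differential at a time and applying homotopy transfer. It then transfers the supersymmetry action along the perturbed homotopy data, and compares the resulting $L_\infty$ operations with the original ones. In this paper we show that these calculations can be avoided.

**Theorem** (Theorem 4.3). *For all equivariant $C^\bullet(\mathfrak n)$-modules $\Gamma$ and all strict multiplets $\mathcal E$, there are natural strict quasi-isomorphisms*
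$$\varepsilon\colon C^\bullet(\mathfrak n,A^\bullet(\Gamma))\to\Gamma,\qquad \eta\colon \mathcal E\to A^\bullet(C^\bullet(\mathfrak n,\mathcal E)).$$
*On objects that are bounded below, $A^\bullet$ and $C^\bullet(\mathfrak n,-)$ are inverse equivalences of dg-categories.*

The map $\varepsilon$ evaluates at the origin of superspace, and $\eta$ sends a field to its orbit under supertranslations. In each case, the Poincaré lemma and one change of variables leave only a Koszul complex. These two short arguments replace all of the calculations in the original proof.

In [10], the statement about complexes of morphisms is inferred from naturality. We prove it directly. An $L_\infty$ morphism is by definition a map of Chevalley–Eilenberg modules, so the only issue is that morphisms of multiplets must be differential operators. The Poincaré lemma reduces this issue to constant coefficients, where scale invariance forces the order to be finite.

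**Remark 1.1.** Two conventions that are not stated in [10] are needed for the equivalence of categories. Quasi-isomorphisms of modules must be inverted, and some boundedness must be imposed. Examples 4.4 and 4.5 show that the statement is false otherwise. Neither convention is needed for $\varepsilon$ and $\eta$. In addition, $C^\bullet(\mathfrak n,\mathcal E)$ does not satisfy the finiteness condition placed on modules in [10]. Proposition 4.2, which has no counterpart in the original proof, shows that it does so up to quasi-isomorphism.

The argument follows the pattern of Koszul duality [1, 14, 6]. The relevance of that duality, and of Kapranov's version for $D$-modules [12], is explained in [10]. We also take from [10, Section 4.1] the reduction to translation-invariant sections. The description of $L_\infty$ morphisms as module maps is standard; see for instance [5, Proposition 1.9]. The formula for $\eta$ is the classical construction of a superfield from its lowest component [2, Chapter IV], and Proposition 4.2 adapts the resolutions and truncations familiar from Spencer's theory [15].

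## 2 The category of multiplets

### 2.1 Gradings and notation

Coefficients are complex. A *dgs* object is graded by $\mathbb Z\times\mathbb Z/2\mathbb Z$ and has a differential of bidegree $(1,+)$. Signs are governed by the total parity. The words "degree" and "bounded below" refer to the $\mathbb Z$-grading, and *finite type* means finite-dimensional in each degree.

The super Lie algebra $\mathfrak n=\Pi\mathfrak n_1\oplus\mathfrak n_2$ has a finite basis $n_a=(Q_\alpha,e_\mu)$, with only nonzero brackets $[Q_\alpha,Q_\beta]=2f^\mu_{\alpha\beta}e_\mu$. The group $N=\exp(\mathfrak n)$ has coordinates $(\theta^\alpha,x^\mu)$ and body $V=\mathbb R^n$. We write
$$C=C^\bullet(\mathfrak n)=\mathbb C[\lambda^\alpha,v^\mu],\qquad d_{\rm CE}\lambda^\alpha=0,\qquad d_{\rm CE}v^\mu=\lambda^\alpha f^\mu_{\alpha\beta}\lambda^\beta,\qquad R=\mathbb C[\lambda^\alpha].$$
The generators $c^a=(\lambda^\alpha,v^\mu)$ have degree one. The $\lambda^\alpha$ commute and the $v^\mu$ anticommute.

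As in [10, Section 3], we take $\mathfrak g=\mathfrak g_0\ltimes\mathfrak n$ with $\mathfrak g_0=\mathfrak{aut}(\mathfrak n)$. We only use that $\mathfrak g_0$ is finite-dimensional and contains a central element $H$ generating scale transformations. We normalize $H$ so that $\theta$ and $\lambda$ have weight $1$, while $x$ and $v$ have weight $2$.

Recall that if two complexes have filtrations that are finite in each degree, a filtered chain map is a quasi-isomorphism whenever its associated graded map is. In particular, $C^\bullet(\mathfrak g_0,-)$ preserves quasi-isomorphisms.

### 2.2 Strict multiplets and their morphisms

**Definition 2.1** ([8, 10]). A *strict multiplet* $(E,D,\rho)$ is an equivariant dgs vector bundle on $V$, of finite rank in each degree, with an action $\rho$ of $\mathfrak g$ on its smooth sections $\mathcal E$. The action commutes with the differential $D$, both are given by differential operators, and the even part of $\mathfrak g$ acts geometrically.

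Translations trivialize $E$, so $\mathcal E=C^\infty(V)\otimes F$ for a graded $\mathfrak g_0$-module $F$ of finite type, and $\rho(e_\mu)=\partial_\mu$. The operators $D$ and $\rho_a=\rho(n_a)$ commute with translations, so they have constant coefficients. The derived invariants are
$$C^\bullet(\mathfrak n,\mathcal E)=\big(C\otimes\mathcal E,\ d_{\rm CE}+D-c^a\rho_a\big).\tag{2.1}$$

Morphisms of multiplets are $L_\infty$ morphisms whose components are differential operators. They are the even cocycles of degree zero in the hom complex $C^\bullet(\mathfrak g,\operatorname{Diff}(E,E'))$. Here a differential operator is required to have finite order on each $E^k$ separately. We write $\mathsf{Mult}^{\text{strict-ob}}_{\mathfrak g}$ for the dg-category of bounded-below strict multiplets with these hom complexes.

Since $E'$ is bounded below, a cochain of a given degree has only finitely many nonzero components on each $E^k$. Separating the arguments in $\mathfrak g_0$ from those in $\mathfrak n$ therefore gives
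$$C^\bullet\big(\mathfrak g,\operatorname{Diff}(E,E')\big)=C^\bullet\big(\mathfrak g_0,\operatorname{Diff}(E,C\otimes E')\big).\tag{2.2}$$
Elements of $\operatorname{Diff}(E,C\otimes E')$ are composed by extending them $C$-linearly, and their differential is the commutator with (2.1). In other words, we have an inclusion of complexes
$$\operatorname{Diff}(E,C\otimes E')\subset\operatorname{Hom}_C\big(C^\bullet(\mathfrak n,\mathcal E),C^\bullet(\mathfrak n,\mathcal E')\big).\tag{2.3}$$

## 3 Derived pure spinor superfields

### 3.1 The category of modules

By a *module* we mean a $\mathfrak g_0$-equivariant dgs $C$-module of any dimension. Treating $\mathfrak g_0$ as in (2.2), we make modules into a dg-category with hom complexes
$$C^\bullet\big(\mathfrak g_0,\operatorname{Hom}_C(\Gamma,\Gamma')\big).\tag{3.1}$$
Its *derived* dg-category is the dg quotient by acyclic modules [7], in which quasi-isomorphisms become invertible.

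**Definition 3.1.** We write $\mathsf{Mod}^{\mathfrak g_0}_C$ for the full subcategory of the derived dg-category on the modules that are quasi-isomorphic to a bounded-below module of finite type.

Derived morphisms are computed by resolving the source. Call $\Gamma$ *semi-free* if it is the union of dg $C$-submodules $0=\Gamma_0\subset\Gamma_1\subset\cdots$ such that each $\Gamma_i/\Gamma_{i-1}$ is the tensor product of $C$ with a complex of vector spaces. For such $\Gamma$, the functor $\operatorname{Hom}_C(\Gamma,-)$ preserves acyclicity [13, Section 3]. Hence so does (3.1), which therefore already computes the derived hom complex [7].

### 3.2 The pure spinor functor

The two families of invariant vector fields on $N$ are
$$\mathscr L_\alpha=\frac{\partial}{\partial\theta^\alpha}+f^\mu_{\alpha\beta}\theta^\beta\partial_\mu,\qquad \mathscr R_\alpha=\frac{\partial}{\partial\theta^\alpha}-f^\mu_{\alpha\beta}\theta^\beta\partial_\mu,\qquad \mathscr L_\mu=\mathscr R_\mu=\partial_\mu .$$
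They satisfy $[\mathscr L_a,\mathscr R_b]=0$, and $\mathscr L_a$ agrees with $\mathscr R_a$ at the origin.

**Definition 3.2** ([10, Definition 3.5]). The *pure spinor functor* is
$$A^\bullet(\Gamma)=\big(C^\infty(N)\otimes\Gamma,\ d_\Gamma+c^a\mathscr R_a\big),\qquad A^\bullet(\psi)=\mathrm{id}\otimes\psi .$$
Here $\mathfrak n$ acts through $\mathscr L$, and $\mathfrak g_0$ acts on both factors.

If $\Gamma$ has finite type, this is a strict multiplet. When $A^\bullet$ is applied to $C^\bullet(\mathfrak n,\mathcal E)$, two copies of $V$ appear. As is implicit in [10], we then complete the tensor product to smooth functions on $V\times V$.

## 4 An equivalence of categories

### 4.1 The inverse functor

The following lemma is used in every part of the proof.

**Lemma 4.1.** *Let $X=X_0\oplus\dots\oplus X_n$ be a complex with differential $d=\delta+d'$, where $\delta$ raises the index by one and $d'$ does not raise it. Suppose that $\delta$ is exact at $X_j$ for all $j>0$. Then $X^{\rm inv}=X_0\cap\ker\delta$ is a subcomplex, and its inclusion is a quasi-isomorphism.*

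*Proof.* We have $X^{\rm inv}=\{z\in X_0: dz\in X_0\}$, which is a subcomplex. Suppose that $z\in X$ satisfies $dz\in X_0$, and that its top component $z_j$ has $j>0$. Then $\delta z_j=0$, so $z_j=\delta u$ with $u\in X_{j-1}$, and $z-du$ has a lower top component. By induction, $z\in X^{\rm inv}+dX$. Taking $dz=0$ gives surjectivity on cohomology, and taking $dz\in X^{\rm inv}$ gives injectivity. ∎

In our applications, $j$ is the degree in $v$ and $\delta=\pm v^\mu\partial_\mu$ is the de Rham differential of $V$. The hypothesis is then the Poincaré lemma, and $X^{\rm inv}$ consists of the elements independent of $x$ and $v$.

By (2.2) and (2.3), $C^\bullet(\mathfrak n,-)$ is a dg-functor from $\mathsf{Mult}^{\text{strict-ob}}_{\mathfrak g}$ to modules. It lands in the required subcategory by the next statement, which we prove in Section 4.3 independently of the theorem.

**Proposition 4.2.** *If $E$ is bounded below, then $C^\bullet(\mathfrak n,\mathcal E)$ belongs to $\mathsf{Mod}^{\mathfrak g_0}_C$.*

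### 4.2 Main theorem and proof

**Theorem 4.3.**

1. *For every module $\Gamma$, the map*
$$\varepsilon\colon C^\bullet(\mathfrak n,A^\bullet(\Gamma))\to\Gamma,\qquad c\otimes\varphi\otimes\gamma\mapsto\varphi(0)\,c\gamma,$$
*is a natural quasi-isomorphism of modules.*

2. *For every strict multiplet $(E,D,\rho)$, the map*
$$\eta\colon\mathcal E\to A^\bullet(C^\bullet(\mathfrak n,\mathcal E)),\qquad \sigma\mapsto e^{\theta^\alpha\rho_\alpha}\sigma(x+y),$$
*where $(\theta,y)$ are the coordinates on $N$, is a strictly $\mathfrak g$-equivariant quasi-isomorphism. It is natural for strict morphisms.*

3. *The functor $C^\bullet(\mathfrak n,-)\colon\mathsf{Mult}^{\text{strict-ob}}_{\mathfrak g}\to\mathsf{Mod}^{\mathfrak g_0}_C$ is an equivalence of dg-categories: it is essentially surjective and induces quasi-isomorphisms of hom complexes. Its quasi-inverse is given on bounded-below modules of finite type by $A^\bullet$.*

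*Proof.* **(1)** Write $c'^a=(\lambda'^\alpha,v'^\mu)$ for the generators of the outer copy of $C$, and $c^a$ for the operators on $\Gamma$. The source has differential
$$d_{\rm CE}+d_\Gamma+\big(c^a\mathscr R_a-c'^a\mathscr L_a\big).$$
The map $\varepsilon$ kills the image of the term in parentheses, since it identifies $c'$ with $c$ and since $\mathscr L_a=\mathscr R_a$ at the origin. So $\varepsilon$ is a chain map. It is clearly $C$-linear, equivariant and natural.

Lemma 4.1, applied to the degree in $v'$, replaces the source by the subcomplex
$$\Big(\mathbb C[\lambda',\theta]\otimes\Gamma,\ d_\Gamma+(\lambda^\alpha-\lambda'^\alpha)\frac{\partial}{\partial\theta^\alpha}\Big).$$
Use $\xi=\lambda-\lambda'$ as the polynomial variable in place of $\lambda'$. The subcomplex becomes the tensor product of $\Gamma$ with the Koszul complex $(\mathbb C[\xi,\theta],\,\xi^\alpha\partial/\partial\theta^\alpha)\simeq\mathbb C$, and $\varepsilon$ becomes the augmentation $\xi=\theta=0$. Hence $\varepsilon$ is a quasi-isomorphism.

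**(2)** Let $\Theta=\theta^\alpha\rho_\alpha$, and let $g$ be the composite of $e^\Theta$ with the substitution $x\mapsto x+y$. This is an invertible operator on the target that commutes with $D$, with $d_{\rm CE}$ and with $\mathfrak g_0$. The map $\eta$ is its restriction to $\mathcal E$. Since $[\Theta,\rho_\alpha]=2f^\mu_{\alpha\beta}\theta^\beta\rho_\mu$ commutes with $\Theta$, we have
$$\Big[\frac{\partial}{\partial y^\mu},g\Big]=\rho_\mu g=g\rho_\mu,\qquad \Big[\frac{\partial}{\partial\theta^\alpha},g\Big]=\big(\rho_\alpha+f^\mu_{\alpha\beta}\theta^\beta\rho_\mu\big)g=g\big(\rho_\alpha-f^\mu_{\alpha\beta}\theta^\beta\rho_\mu\big).$$
Equivalently, $[\mathscr L_a,g]=g\rho_a$ and $[\mathscr R_a,g]=\rho_ag$. The first identity shows that $\eta$ is $\mathfrak n$-equivariant. The second gives
$$g^{-1}\big(D+d_{\rm CE}-c^a\rho_a+c^a\mathscr R_a\big)g=D+d_{\rm CE}+c^a\mathscr R_a .$$
For the differential on the right, Lemma 4.1 with $\delta=v^\mu\partial/\partial y^\mu$ leaves the tensor product of $\mathcal E$ with the Koszul complex $(\mathbb C[\lambda,\theta],\,\lambda^\alpha\partial/\partial\theta^\alpha)$. The inclusion of $\mathcal E$ is therefore a quasi-isomorphism, and so is $\eta$.

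**(3)** By (1), the functor is essentially surjective, and its composite with $A^\bullet$ is naturally equivalent to the identity. It remains to compare hom complexes.

We first resolve $C^\bullet(\mathfrak n,\mathcal E)$ using the polynomial sections $P=\mathbb C[x]\otimes F$. The inclusion $C^\bullet(\mathfrak n,P)\subset C^\bullet(\mathfrak n,\mathcal E)$ is a quasi-isomorphism, because Lemma 4.1 reduces both sides to $R\otimes F$. Let $P_i\subset P$ be the subcomplex killed by all products of $i$ elements of $\mathfrak n$. These subcomplexes exhaust $P$, since $\mathfrak n$ lowers the eigenvalues of $H$ by at least one, and their real parts are bounded below in each degree of $P$. As $\mathfrak n$ acts trivially on $P_i/P_{i-1}$, the submodules $C\otimes P_i$ show that $C^\bullet(\mathfrak n,P)$ is semi-free.

The map of hom complexes is thus obtained by applying $C^\bullet(\mathfrak g_0,-)$ to the restriction map
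$$\operatorname{Diff}(E,C\otimes E')\longrightarrow\operatorname{Hom}_C(C\otimes P,C\otimes\mathcal E')=\operatorname{Hom}(P,C\otimes\mathcal E').\tag{4.1}$$
Every linear map $\psi\colon P^k\to(C\otimes\mathcal E')^l$ is uniquely a formal series $\sum_Ja_J(x)\partial^J$ with smooth matrix coefficients. Indeed, evaluating on the monomials $x^J$ determines the $a_J$ by induction on $|J|$. So (4.1) is the inclusion of finite sums into formal series.

The part of the differential that raises the degree in $v$ is $\psi\mapsto-v^\mu[\partial_\mu,\psi]$, which is minus the de Rham differential on each $a_J$. By Lemma 4.1, we may restrict both sides of (4.1) to coefficients independent of $x$ and $v$. The cokernel $Z$ is then, in each degree, a product of spaces
$$W[[\partial]]/W[\partial],\qquad W=\operatorname{Hom}\big(F^k,(R\otimes F')^l\big),\qquad \dim W<\infty .$$
On $W\partial^J$, the element $H$ acts as $H|_W-2|J|$, which is invertible for all but finitely many $J$. So $H$ acts invertibly on $Z$ and, being central, on $C^\bullet(\mathfrak g_0,Z)$. This action is also null-homotopic, by Cartan's formula $H=[d,\iota_H]$. Hence $C^\bullet(\mathfrak g_0,Z)$ is acyclic, as required. ∎

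### 4.3 Models of finite type

*Proof of Proposition 4.2.* Put $S=\operatorname{Sym}(\mathfrak n_2)=\mathbb C[p_\mu]$ and $M=R\otimes F$. The graded space $M$ is bounded below and has finite type. Writing $p_\mu$ for $\partial_\mu$ turns $D$ and $\rho_a$ into matrices over $S$. For any bounded complex $K$ of $\mathfrak g_0$-equivariant $S$-modules, we can therefore form the module
$$\Phi(K)=C^\bullet(\mathfrak n,K\otimes F).$$
Its filtration by degree in $M$ is finite in each total degree. The associated graded complex is $M\otimes C^\bullet(\mathfrak n_2,K)$, with no differential on $M$. So $\Phi$ sends maps that induce isomorphisms on $\mathrm H^\bullet(\mathfrak n_2,-)$ to quasi-isomorphisms.

Two such maps are
$$S\longleftarrow\big(\Omega^\bullet(V)\otimes S,\ dx^\mu(\partial_\mu-p_\mu)\big)\longrightarrow\Omega^n(V)[-n].$$
The right-hand map lets $p_\mu$ act as $\partial_\mu$ on top forms. It is the Koszul resolution for the regular sequence $p_\mu-\partial_\mu$. The left-hand map restricts to the origin, and is a quasi-isomorphism modulo $p$ by the Poincaré lemma. This suffices because, for a bounded complex $K$ of free $S$-modules, $C^\bullet(\mathfrak n_2,K)$ is naturally quasi-isomorphic to a shift of $K/pK$. Thus $C^\bullet(\mathfrak n,\mathcal E)=\Phi(C^\infty(V))$ is quasi-isomorphic to $\Phi(S)$, up to a shift and a character of $\mathfrak g_0$.

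We now truncate $\Phi(S)=M\otimes\mathbb C[v,p]$. For $r\ge0$, let $T_r\subset\mathbb C[v,p]$ be spanned by the monomials with $\deg_p-\deg_v\le r$. It is finite-dimensional and stable under $\mathfrak g_0$ and the $v^\mu$. The differential $v^\mu p_\mu$ preserves $\deg_p-\deg_v$, and its cohomology is spanned by $v^1\cdots v^n$. So the inclusion of $T_r$ is a quasi-isomorphism.

The other terms of the differential of $\Phi(S)$ raise the degree in $M$, and on each $M^m$ they raise $r$ by a bounded amount. Since $M$ is bounded below, we can choose $r_m\ge0$ increasing fast enough that $\bigoplus_mM^m\otimes T_{r_m}$ is a submodule. This submodule is bounded below and has finite type. Its inclusion is a quasi-isomorphism by the filtration above. ∎

### 4.4 Examples

We close with three examples showing that the conventions in part (3) cannot be dropped.

**Example 4.4** (Quasi-isomorphisms must be inverted). Let $V=\mathbb R$ and $\mathfrak n_1=0$, and let $\mathbb C_w$ be the one-dimensional module of degree zero and weight $w$. Then $d/dx\colon A^\bullet(\mathbb C_0)\to A^\bullet(\mathbb C_2)$ is a morphism of multiplets. It is not null-homotopic, since the hom complex vanishes in negative degrees. However, the underived complex (3.1) for this pair is acyclic, because $H$ acts invertibly on it. Hulík and Senghaas [11] find the same phenomenon for the constraint defining the complex-linear superfield.

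**Example 4.5** (Some boundedness is necessary). For $\mathcal N=2$ supersymmetric mechanics, $C=\mathbb C[\lambda,\bar\lambda,v]$ with $d_{\rm CE}v=\lambda\bar\lambda$, and $\mathfrak g_0$ rescales $\lambda$ and $\bar\lambda$ separately. Let $\Gamma=\mathbb C[\lambda,\lambda^{-1}]$, with $\bar\lambda$, $v$ and the differential acting by zero. This module is equivariant and one-dimensional in each degree, and its cohomology is nonzero.

The differential of $A^\bullet(\Gamma)$ is $\lambda\mathscr R_Q$, where $Q$ is dual to $\lambda$. Multiplication by $\lambda^{-1}\theta$ is a contracting homotopy, so $A^\bullet(\Gamma)$ is quasi-isomorphic to zero. Its complex of $L_\infty$ endomorphisms is also acyclic, since the filtration by the number of arguments in $\mathfrak g$ is complete and has acyclic graded pieces. Thus, if unbounded modules are allowed, $A^\bullet$ sends a nonzero object to zero and cannot be an equivalence.

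**Example 4.6** (Scale transformations must belong to $\mathfrak g_0$). Take $V=\mathbb R$, $\mathfrak n_1=0$ and $\mathfrak g_0=0$. The two-term multiplet with differential $d/dx-1$ has the nonzero cohomology class $e^x$. By Lemma 4.1, its derived invariants are quasi-isomorphic to $\mathbb C\xrightarrow{-1}\mathbb C$, and so vanish.
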